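\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\title{Talagrand-type inequalities for suprema of unbounded empirical processes of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Adamczak's tail inequality for suprema of unbounded empirical processes from independent variables to Markov chains satisfying Doeblin's condition. The estimate is two-sided, its Gaussian term has the true weak variance and a constant arbitrarily close to the optimal one, and it contains no logarithm of the sample size. For bounded classes we obtain Talagrand's inequality in Bernstein's form, which answers a question of Samson for uniformly ergodic chains. As an application we treat geometrically ergodic chains without assuming strong aperiodicity.
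\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be random elements of a space $\mathcal S$ and let $\F$ be a countable family of measurable real functions on $\mathcal S$. Put
\[
S_f=\sum_{i=1}^n f(X_i),\qquad Z=\sup_{f\in\F}|S_f|,\qquad \sigma^2=\sup_{f\in\F}\Var S_f .
\]
If the process $(S_f)$ were Gaussian, each tail of $Z-\E Z$ would be at most $\exp(-t^2/2\sigma^2)$. For independent $X_i$ this bound is known to survive, up to correction terms, even when the functions are unbounded. Our goal is to show that independence can be replaced by Doeblin's condition.

Section \ref{sec:main} contains the main result (Theorem \ref{main}), its bounded version (Theorem \ref{bounded}), and an example showing that the one new term in the estimate is necessary. In Section \ref{sec:geo} we deduce an inequality for geometrically ergodic chains (Theorem \ref{geo}) and compare our results with the literature. We first recall what is known.

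\subsection{Earlier inequalities}

Suppose that the $X_i$ are independent and $|f|\le a$ for $f\in\F$. Talagrand \cite{T} proved that
\begin{equation}\label{tal}
\p(|Z-\E Z|\ge t)\le K\exp\Big(-\frac{t^2}{K(V+at)}\Big),\qquad V=\E\sup_{f\in\F}\sum_{i=1}^n f(X_i)^2 .
\end{equation}
For centered summands, Klein and Rio \cite{KR} bounded each tail by $\exp(-t^2/(2v+3at))$, where $v=\sigma^2+2a\E Z$. The unbounded case is covered by the following result.

\begin{theorem}[Adamczak, {\cite[Theorem 4]{A}}]\label{ada}
Let the $X_i$ be independent, with $\E f(X_i)=0$ for all $f,i$. Let $\alpha\in(0,1]$ and $U=\|\max_i\sup_f|f(X_i)|\|_{\psi_\alpha}<\infty$. For $\eta\in(0,1)$, $\delta>0$ and $t>0$, both $\p(Z\ge(1+\eta)\E Z+t)$ and $\p(Z\le(1-\eta)\E Z-t)$ are at most
\[
\exp\Big(-\frac{t^2}{2(1+\delta)\sigma^2}\Big)+3\exp\Big(-\Big(\frac{t}{C(\alpha,\eta,\delta)U}\Big)^\alpha\Big).
\]
\end{theorem}

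Less is known for Markov chains. For uniformly ergodic chains, Samson \cite{S} proved a version of (\ref{tal}) with $V$ replaced by the larger quantity $\E\sum_i\sup_f f(X_i)^2$, and asked whether $V$ suffices (see also \cite[Section 3.5]{A}). The regeneration method gives upper tail bounds in terms of the weak variance \cite{A,AB}. These require a one-step minorization condition (strong aperiodicity) and contain a factor $\log n$.

\subsection{Notation and assumptions}

The letter $K$ stands for universal constants, and $K_\alpha$, $C(\delta)$, etc.\ for constants depending only on the parameters shown. Their values may vary between occurrences. We set $t/0=\infty$ for $t>0$, and a statement with the sign $\pm$ is claimed for each sign separately. We write $\|Y\|_{\psi_\alpha}=\inf\{c>0\colon\E\exp((|Y|/c)^\alpha)\le2\}$ and recall that $\|Y\|_p\le K_\alpha p^{1/\alpha}\|Y\|_{\psi_\alpha}$ for $p\ge1$. By $\varepsilon_j$ we denote Rademacher variables, independent of each other and of everything else.

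From now on $(X_i)$ is a Markov chain on a standard Borel space, with an arbitrary initial law and not necessarily homogeneous. Its kernel from time $i$ to time $j$ is $P_{i,j}$.

\paragraph{Doeblin's condition.} There are an integer $m\ge1$, a number $\beta\in(0,1]$ and probability measures $\nu_i$ such that
\begin{equation}\label{doeblin}
P_{i,i+m}(x,\cdot)\ge\beta\nu_i\qquad\text{for all }x\in\mathcal S,\ 1\le i\le n-m.
\end{equation}
With this condition we associate the parameters
\[
\tau=\frac m\beta,\qquad \tau_*=\frac{m}{\log(1/(1-\beta))}\le\tau\qquad(\tau_*=0\text{ if }\beta=1).
\]
A homogeneous kernel admits such a minorization if and only if it is uniformly ergodic \cite[Theorem 16.0.2]{MT}. Independent variables correspond to $m=\beta=1$. Functions depending on time are covered too, since time can be included in the state.

In the proofs we let the chain sit after time $n$ in an extra state where all $f$ vanish, so that (\ref{doeblin}) holds for all $i$. Iterating it gives, for $d\ge1$,
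\begin{equation}\label{iterate}
P_{i,i+dm}(x,\cdot)\ge\big(1-(1-\beta)^d\big)\nu_{i,d}
\end{equation}
with some probability measures $\nu_{i,d}$.

\section{Tail inequalities under Doeblin's condition}\label{sec:main}

\subsection{The main results}

\begin{theorem}\label{main}
Assume (\ref{doeblin}). Let $\alpha\in(0,1]$ and $U=\|\max_i\sup_f|f(X_i)|\|_{\psi_\alpha}<\infty$. For $\eta,\delta\in(0,1]$ there is $C=C(\alpha,\eta,\delta)$ such that for all $t>0$, both $\p(Z\ge(1+\eta)\E Z+t)$ and $\p(Z\le(1-\eta)\E Z-t)$ are at most
\[
\exp\Big(-\frac{t^2}{2(1+\delta)\sigma^2}\Big)
+3\exp\Big(-\min\Big\{\Big(\frac{t}{C\tau U}\Big)^{\alpha},\Big(\frac{t}{C\tau_*U}\Big)^{\alpha/(1+\alpha)}\Big\}\Big).
\]
\end{theorem}

\begin{theorem}\label{bounded}
Assume (\ref{doeblin}) and let $|f|\le a$ for all $f\in\F$. Put $Z_0=\sup_fS_f$ and $\bar Z=\sup_f|S_f-\E S_f|$, and let $V$ be as in (\ref{tal}). For $\delta\in(0,1]$ there is $C=C(\delta)$ such that for all $t>0$,
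\[
\p\big(\pm(Z_0-\E Z_0)\ge t\big)\le\exp\Big(-\min\Big\{\frac{t^2}{2v},\frac{t}{C\tau a}\Big\}\Big),
\]
where
\[
v=\min\big\{(1+\delta)\sigma^2+C\tau a\,\E\bar Z,\ C\tau V\big\}.
\]
\end{theorem}

\paragraph{Remarks}
\begin{enumerate}
\item For independent variables $\tau=1$ and $\tau_*=0$, so Theorem \ref{main} contains Theorem \ref{ada}. (On a general measurable space, replace $X_i$ by $(f(X_i))_{f\in\F}$.) No centering is assumed.
\item Theorem \ref{bounded} applies to $Z$ on passing to $\F\cup(-\F)$. The first expression in $v$ is the analogue of the Klein--Rio variance factor. The second gives (\ref{tal}) with $\tau(V+at)$ in place of $V+at$, and so answers Samson's question for uniformly ergodic chains.
\item The parameter $\sigma^2$ takes all covariances into account, with their signs. It can be much smaller than $\sup_f\sum_i\Var f(X_i)$.
\end{enumerate}

The proof of Theorem \ref{bounded} follows Ledoux's entropy method \cite{L}. It has two new ingredients. One is an entropy inequality in which a perturbation is discounted exponentially in the time needed to forget it (Lemma \ref{entropy}). The other is a comparison of weak and strong variances with no logarithmic loss (Lemma \ref{variance}). Theorem \ref{main} then follows by truncation, as in \cite{A,EL}.

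We use two known results. The first is the contraction principle \cite[Theorem 4.12 and its proof]{LT}: if the functions $\phi_j$ are $\Lambda$-Lipschitz and vanish at $0$, then for every finite $T\subset\mathbb R^N$,
\[
\E\max_{x\in T}\sum_j\varepsilon_j\phi_j(x_j)\le\Lambda\,\E\max_{x\in T}\sum_j\varepsilon_jx_j .
\]
The second is a transportation inequality.

\begin{theorem}[Marton \cite{M}, Samson {\cite[Theorem 1]{S}}]\label{ms}
Let $P$ be the law of a finite Markov chain whose one-step kernels satisfy $|P_j(x,A)-P_j(x',A)|\le1/4$ for all $j,x,x',A$. If $Q$ has relative entropy $H$ with respect to $P$, then there is a coupling of $Y\sim Q$ and $\tilde Y\sim P$ such that
$\E\sum_j\p(\tilde Y_j\ne Y_j\mid Y)^2\le KH$.
\end{theorem}

\subsection{Weak and strong variance in the presence of renewals}

\begin{defi}
Let $0<\theta\le1/4$. A \emph{$\theta$-sequence} is a sequence $\omega=(\omega_j)_{j\in\mathbb Z}$ of independent, finitely valued variables, all but finitely many of them constant, together with functions $\zeta_j=\zeta_j(\omega_j)\in\{0,1\}$ such that $\p(\zeta_j=0)\le\theta$. A time $j$ with $\zeta_j=1$ is a \emph{renewal}.

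A function $g(\omega)$ is \emph{$[i,j]$-local} if, for every $r\le i$, the product $\zeta_rg$ depends only on $\omega_r,\ldots,\omega_j$. We say \emph{$j$-local} for $[j,j]$-local.
\end{defi}

In this subsection $\omega$ is a $\theta$-sequence, $\F$ is a finite index set, and every family of functions has only finitely many nonzero members. A \emph{random index} is an $\F$-valued variable, which may depend on $\omega$ in any way.

The first lemma replaces the variables $1-\zeta_{j+1}$, on which later summands depend, by independent selectors. Its proof adapts the planting argument of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} for the spread lemma of \cite{ALWZ,FKNP}.

\begin{lemma}\label{decoupling}
Let $p\in(0,1)$ and $\theta=\frac12(p/4)^4$. Let $u_j^f$ be $j$-local and $\{0,1\}$-valued, and let $F$ be a random index. One can define jointly a copy $F'$ of $F$, a copy $\tilde\omega$ of $\omega$, and i.i.d.\ Bernoulli$(p)$ variables $\chi_j$ independent of $\tilde\omega$, so that
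\[
\E\sum_j(1-\zeta_{j+1})u_j^F(\omega)\le4\,\E\sum_j\chi_ju_j^{F'}(\tilde\omega).
\]
\end{lemma}

\begin{proof}
\emph{Pieces.} A \emph{run} is an interval starting at a renewal and ending just before the next one. Put $\Sigma=(F,\omega)$, and call $j$ \emph{marked} if $u_j^F(\omega)=1$ and $\zeta_{j+1}=0$.

Consider a run starting at $r$ and containing $l\ge1$ marks. Let $k=\lceil l/2\rceil$ and let $c$ be its $k$-th mark. This run defines a \emph{piece} of $\Sigma$, of \emph{weight} $k$, consisting of the first $k$ marks and the \emph{word} $w=(\omega_r,\ldots,\omega_c)$. The location $[r,c]$ is regarded as part of the word, and $P(w)$ is the probability of seeing $w$ there. The last point of a run is never marked and $l-k+1\ge k$, so
\begin{equation}\label{continue}
\zeta_{c+1}=\dots=\zeta_{c+k}=0 .
\end{equation}
Let $|\Sigma|$ be the total weight of the pieces. It is at least the number of pieces and at least half the number of marks.

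\emph{Planting.} Take $(\tilde\omega,\chi)$ independent of $\Sigma$ and denote its law by $P_0$. Only finitely many $\chi_j$ matter, so all spaces are finite. Call a piece \emph{active} if $\zeta_{c+1}(\tilde\omega)=1$. Obtain $Y$ from $(\tilde\omega,\chi)$ as follows: for each active piece, overwrite $\tilde\omega$ on $[r,c]$ with its word and set $\chi_j=1$ at its $k$ marks. The positions $c+1$ belong to no piece. Hence activity can be read from $(\Sigma,Y)$, and each active piece occupies a full run of $Y$.

Let $\Sigma'=(F',\omega')$ be drawn from the conditional law of $\Sigma$ given $Y$, conditionally independently of everything else. Then $(\Sigma',Y)$ has the law of $(\Sigma,Y)$. Call a word \emph{shared} if it belongs to a piece of $\Sigma$ and to a piece of $\Sigma'$. Let $O=O(\Sigma,\Sigma')$ be the total weight of those pieces of $\Sigma'$ whose words are shared.

Two runs of $Y$ are equal or disjoint. So an active piece of $\Sigma'$ with an unshared word was untouched by the overwriting. By locality, $\chi_ju_j^{F'}(\tilde\omega)=1$ at each of its marks. Therefore
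\[
\E\sum_j\chi_ju_j^{F'}(\tilde\omega)\ge(1-\theta)\E|\Sigma|-\E O,
\]
and it suffices to prove that $\E O\le\E|\Sigma|/4$.

\emph{The overlap.} Let $\ell_s$ be the density with respect to $P_0$ of the law of $Y$ given $\Sigma=s$. With products taken over the pieces of $s$,
\begin{align*}
\ell_s(y)&=\prod\Big(1-\zeta_{c+1}(y)+\zeta_{c+1}(y)\frac{\ind{y\text{ shows }w\text{ and has }\chi=1\text{ at the }k\text{ marks}}}{p^kP(w)}\Big)\\
&\le p^{-|s|}\prod\Big(1+\frac{\ind{w\text{ fills a run of }y}}{P(w)}\Big).
\end{align*}
Expand the last product into at most $2^{|s|}$ terms and integrate against $\ell_{s'}\,dP_0$, the law of a sample in which $s'$ has been planted. If an unshared word of $s$ fills a run of that sample, it is disjoint from the active pieces of $s'$, so it was present before planting. The events of being present before planting are independent and have probabilities $P(w)$. Thus
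\begin{equation}\label{second}
\int\ell_s\ell_{s'}\,dP_0\le(2/p)^{|s|}\prod_{w\text{ shared}}P(w)^{-1}.
\end{equation}

Let $\mu$ be the law of $\Sigma$ and put $q=4/p$, so that $q^4\theta=1/2$. Let $A(w,k)$ be the set of those $s'$ which have a piece with word $w$ and weight $k$. For distinct words $w_i$,
\[
\mu\Big(\bigcap_iA(w_i,k_i)\Big)\le\prod_iP(w_i)\theta^{k_i}.
\]
Indeed, if the intersection is nonempty, the locations of the $w_i$, extended by $k_i$ steps to the right, lie in distinct runs. They are then disjoint, and the bound follows from (\ref{continue}). Expanding a product over the words of $s$, we get
\begin{align*}
\sum_{s'}\mu(s')q^{4O(s,s')}\prod_{w\text{ shared}}P(w)^{-1}
&\le\int\prod_w\Big(1+\sum_{k\ge1}\frac{q^{4k}\mathbf 1_{A(w,k)}}{P(w)}\Big)d\mu\\
&\le\prod_w\Big(1+\sum_{k\ge1}2^{-k}\Big)\le2^{|s|}.
\end{align*}
Put $\bar\ell=\sum_s\mu(s)\ell_s$. The triple $(\Sigma,\Sigma',Y)$ has the law $\mu(s)\mu(s')\ell_s(y)\ell_{s'}(y)P_0(y)/\bar\ell(y)$. So (\ref{second}) and the last display give
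\[
\E\,\bar\ell(Y)q^{4O-|\Sigma|}\le1 .
\]
Finally $\E\log\bar\ell(Y)\ge0$, because it is a relative entropy. Jensen's inequality yields $\E(4O-|\Sigma|)\le0$.
\end{proof}

\begin{lemma}\label{variance}
Let $\kappa\in(0,1/2]$ and $\theta=\theta_\kappa:=\frac12(\kappa/512)^4$. Let $v_j^f$ be $j$-local with values in $[0,B]$. Put $w(f)=\sum_j\E(v_j^f)^2$ and $R=\E\max_f\sum_j\varepsilon_jv_j^f$. Then for every random index $F$,
\[
\E\sum_j(v_j^F)^2\le(1+\kappa)\E w(F)+56BR .
\]
\end{lemma}

\begin{proof}
Set $p=\kappa/128$. Let $\phi$ be $\Lambda$-Lipschitz on $[0,B]$ with $\phi(0)=0$, and put $u_j^f=\phi(v_j^f)$. We claim that, for independent Bernoulli$(p)$ variables $\chi_j$, independent of $\omega$,
\begin{equation}\label{sym}
\E\max_f\sum_j(\chi_j-p)u_j^f\le\Lambda R,\qquad
\E\max_f\sum_j\zeta_{j+1}(u_j^f-\E u_j^f)\le4\Lambda R .
\end{equation}
The first bound follows by symmetrizing the $\chi_j$ and applying the contraction principle.

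For the second, let $\omega'$ be an independent copy of $\omega$ and put $c_j=\zeta_{j+1}\zeta'_{j+1}/\E\zeta_{j+1}\in[0,2]$. Since $\zeta'_{j+1}$ is independent of $u_j^f(\omega')$, Jensen's inequality bounds the left side by
\[
\E\max_f\sum_jc_j\big(u_j^f(\omega)-u_j^f(\omega')\big).
\]
Cut $\mathbb Z$ just before each common renewal of $\omega$ and $\omega'$. The indices with $c_j\ne0$ are the right ends of the resulting intervals. Given the cuts, exchanging $\omega$ and $\omega'$ on any of these intervals preserves the joint law and, by locality, changes the signs of exactly the corresponding terms. We may therefore insert the signs $\varepsilon_j$, and contraction gives the claim.

Now fix the law of $F$. For $s>0$ define
\[
N(s)=\sup\E\sum_j\ind{v_j^F>s},\qquad N^*(s)=\sup\E\sum_j(1-\zeta_{j+1})\ind{v_j^F>s},
\]
where the suprema run over all couplings of $F$ and $\omega$. Let $N_0(s)$ be the first of these expectations for independent $F$ and $\omega$. Choose a $(2/s)$-Lipschitz $\phi$ with $\mathbf 1_{(s,\infty)}\le\phi\le\mathbf 1_{(s/2,\infty)}$. Lemma \ref{decoupling}, applied to $\ind{v_j^f>s}$, and (\ref{sym}) give
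\[
N^*(s)\le4pN(s/2)+8R/s,\qquad N(s)\le N_0(s/2)+8R/s+N^*(s).
\]
Let $I$ and $I^*$ be the integrals of the bounded monotone functions $N$ and $N^*$ against $2s\,ds$ on $(0,B)$. The same integral of $N_0$ equals $\E w(F)$. Hence
\[
I^*\le16pI+16BR,\qquad I\le4\E w(F)+16BR+I^* .
\]
Since $16p\le1/2$, it follows that $I^*\le128p\,\E w(F)+48BR$. Finally, (\ref{sym}) with $\phi(x)=x^2$ gives
\[
\E\sum_j(v_j^F)^2\le\E\sum_j\zeta_{j+1}(v_j^F)^2+I^*\le\E w(F)+8BR+I^*.\qedhere
\]
\end{proof}

We will need such bounds under a tilted law as well.

\begin{lemma}\label{change}
Let $u_j^f$ be $j$-local with values in $[0,B^2]$, let $F$ be a function of $\omega$, and let $Q$ have relative entropy $H$ with respect to the law of $\omega$. There is a pair $(\tilde F,\tilde\omega)$, where $\tilde F$ has the $Q$-law of $F$ and $\tilde\omega$ has the original law of $\omega$, such that for $\kappa\in(0,1)$,
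\[
(1-\kappa)\E_Q\sum_ju_j^F\le\E\sum_ju_j^{\tilde F}(\tilde\omega)+KB^2H/\kappa .
\]
\end{lemma}

\begin{proof}
Let $Y_j=(\omega_r,\ldots,\omega_j)$, where $r$ is the last renewal not exceeding $j$. The sequence $Y$ encodes $\omega$ bijectively and $u_j^f$ is a function of $Y_j$. Under the original law, $Y$ is a Markov chain as in Theorem \ref{ms}, because $\theta\le1/4$.

Take the coupling given by that theorem. Put $\tilde F=F(Y)$ and $d_j=\p(\tilde Y_j\ne Y_j\mid Y)$. Since $u_j^f\ge0$,
\[
\E u_j^{\tilde F}(Y_j)\le\E u_j^{\tilde F}(\tilde Y_j)+\E\, d_ju_j^{\tilde F}(Y_j).
\]
Now use $du\le\kappa u+B^2d^2/(4\kappa)$ for $u\in[0,B^2]$, and sum over $j$.
\end{proof}

\subsection{The bounded case}

Fix $\kappa\in(0,1/2]$ and put
\[
\theta=\theta_\kappa,\qquad L=\lceil8/\kappa^2\rceil,\qquad \ell=m\lceil\beta^{-1}\log(1/\theta)\rceil\le C(\kappa)\tau,\qquad b=\ell a .
\]
We will prove that for $|\lambda|\le\kappa/(KLb)$,
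\begin{equation}\label{mgf}
\log\E e^{\lambda(Z_0-\E Z_0)}\le\frac{\lambda^2}2\min\big\{(1+K\kappa)\sigma^2+KLb\,\E\bar Z,\ KL\ell V\big\}.
\end{equation}
Theorem \ref{bounded} follows from (\ref{mgf}) and Chernoff's bound, with $\kappa$ a small multiple of $\delta$. By bounded convergence we may assume that $\F$ is finite.

\paragraph{Reduction to a $\theta$-sequence.} We use the usual splitting construction (see \cite{MT}). Let $\omega_j=(\zeta_j,\xi_j)$ for $1\le j\le\lceil n/\ell\rceil$, with all components independent, $\xi_j$ uniform on $[0,1]$, $\zeta_1=1$, and $\p(\zeta_j=0)=\theta$ for $j\ge2$. The remaining $\omega_j$ are constant, with $\zeta_j=1$.

Generate $X_1,\ldots,X_\ell$ from $\xi_1$. For $j\ge2$, (\ref{iterate}) allows us to write $P_{(j-1)\ell,j\ell}(x,\cdot)=(1-\theta)\mu_j+\theta R_j(x,\cdot)$. Use $\xi_j$ to draw $X_{j\ell}$: from $\mu_j$, without reference to the past, if $\zeta_j=1$, and from $R_j(X_{(j-1)\ell},\cdot)$ otherwise. Then use an independent part of $\xi_j$ to draw the intermediate states from their conditional law given the two endpoints. This realizes the chain. The block sums
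\[
h_j^f=\sum_{(j-1)\ell<i\le j\ell}f(X_i)\qquad(h_j^f=0\text{ for }j\le0)
\]
are $[j-1,j]$-local and bounded by $b$. Moreover $S_f=\sum_jh_j^f$ and $V_h:=\E\max_f\sum_j(h_j^f)^2\le\ell V$.

We prove (\ref{mgf}), with $V_h$ in place of $\ell V$, for all sums of $[j-1,j]$-local functions bounded by $b$. Conditioning the $h_j^f$ on all the $\zeta_i$ and on the first $d$ binary digits of all the $\xi_i$ preserves these two properties. As $d\to\infty$, every quantity involved converges, by the martingale convergence theorem. So we may assume that $\omega$ is a $\theta$-sequence.

\paragraph{Resampling.} For an offset $s\in\{0,\ldots,L-1\}$ and $i\in\mathbb Z$ put
\[
e_i=s+iL,\qquad I_i=(e_{i-1},e_i],\qquad T_i=\min\{k\ge0\colon\zeta_{e_i+k+1}=1\}.
\]
Let $\omega'$ be an independent copy of $\omega$. Let $\omega^i$ be $\omega$ with the coordinates in $I_i$ taken from $\omega'$, and set $\Delta_i^f=S_f(\omega)-S_f(\omega^i)$. By locality,
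\begin{equation}\label{window}
\Delta_i^f=\sum_{j=e_{i-1}+1}^{e_i+T_i+1}\big(h_j^f(\omega)-h_j^f(\omega^i)\big),\qquad|\Delta_i^f|\le2b(L+T_i+1).
\end{equation}
Let $F=F(\omega)$ be an index with $S_F=Z_0$. Let $Q$ be the law of $(\omega,\omega')$ tilted by $e^{\lambda Z_0(\omega)}/\E e^{\lambda Z_0}$. Its relative entropy is $H=\Ent(e^{\lambda Z_0})/\E e^{\lambda Z_0}$, where $\Ent g=\E g\log g-\E g\log\E g$.

The next lemma uses the fact that a tilt with small increments keeps the renewal times geometric. The idea of restricting an entropy inequality to such tilts comes from Bobkov and Ledoux \cite{BL}.

\begin{lemma}\label{entropy}
If $|\lambda|\le\kappa/(40Lb)$, then for every offset
\[
H\le(1+\kappa)\frac{\lambda^2}2\,\E_Q\sum_i2^{-T_i}(\Delta_i^F)_+^2 .
\]
\end{lemma}

\begin{proof}
Put $\gamma=e^{\kappa/10}$. Fix $i$ and the coordinates up to $e_{i-1}$. Write $x$ for the coordinates in $I_i$, $x'$ for their independent copy, and $y$ for the coordinates after $e_i$. Then $T=T_i$ is a function of $y$. Put
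\[
z=Z_0(x,y),\qquad z'=Z_0(x',y),\qquad g(x)=\E_ye^{\lambda z}.
\]
By (\ref{window}), $e^{|\lambda(z-z')|}\le\gamma^{T+1}$. We claim that for $k\ge0$,
\begin{equation}\label{tilt}
\E_y\ind{T=k}e^{\lambda z}\le(\gamma\theta)^kg(x).
\end{equation}
This is trivial for $k=0$. For $k\ge1$, let $\hat y$ be $y$ with its first $k$ coordinates resampled. On $\{T=k\}$ this affects at most $k+1$ of the $h_j^f$, so $e^{\lambda z}\le\gamma^ke^{\lambda Z_0(x,\hat y)}$. The event $\{\zeta_{e_i+1}=\dots=\zeta_{e_i+k}=0\}$ has probability at most $\theta^k$ and is independent of $\hat y$. This proves (\ref{tilt}).

It follows that $g(x')\le\sum_k\gamma^{k+1}(\gamma\theta)^kg(x)$, so
$\max g\le\gamma(1-\gamma^2\theta)^{-1}\min g$.
Next,
\[
|e^{\lambda z}-e^{\lambda z'}|\le|\lambda||z-z'|\gamma^{T+1}\min(e^{\lambda z},e^{\lambda z'}).
\]
The Cauchy--Schwarz inequality and (\ref{tilt}) therefore give
\begin{align*}
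(g(x)-g(x'))^2&\le\lambda^2\,\E_y\big[2^{-T}(z-z')^2e^{\lambda\max(z,z')}\big]\;\E_y\big[2^T\gamma^{2T+2}e^{\lambda z}\big]\\
&\le\frac{\lambda^2\gamma^2\max g}{1-2\gamma^3\theta}\,\E_y\big[2^{-T}(z-z')^2e^{\lambda\max(z,z')}\big].
\end{align*}
By Taylor's formula for $u\log u$, we have $\Ent_xg\le\E(g(x)-g(x'))^2/(4\min g)$. Using the symmetry between $x$ and $x'$, we obtain
\[
\Ent_xg\le\frac{\gamma^3}{(1-\gamma^2\theta)(1-2\gamma^3\theta)}\cdot\frac{\lambda^2}2\,\E_{x,x',y}\big[2^{-T}(z-z')_+^2e^{\lambda z}\big].
\]
The first fraction is at most $1+\kappa$, and $z-z'\le\Delta_i^F$. By the chain rule, $\Ent(e^{\lambda Z_0})$ is the sum over $i$ of the expectations of $\Ent_xg$. The lemma follows.
\end{proof}

For a fixed $f$, the sum in Lemma \ref{entropy} is controlled by the true variance, once we average over the offset.

\begin{lemma}\label{offset}
Let $w_s(f)=\E\sum_i2^{-T_i}(\Delta_i^f)_+^2$ for the offset $s$. Then
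$L^{-1}\sum_sw_s(f)\le(1+\kappa)^2\Var S_f$.
\end{lemma}

\begin{proof}
Let $\E_j$ be the conditional expectation given $(\omega_r)_{r\le j}$. The martingale differences
\[
D_j=(\E_j-\E_{j-1})S_f=\sum_{r\ge j}(\E_j-\E_{j-1})h_r^f
\]
are $[j-1,j]$-local. So, as in (\ref{window}),
\[
\Delta_i^f=A_i(\omega)-A_i(\omega^i)+B_i(\omega)-B_i(\omega^i),\qquad A_i=\sum_{j\in I_i}D_j,\quad B_i=\sum_{k=0}^{T_i}D_{e_i+k+1}.
\]
Given the coordinates up to $e_{i-1}$, the variables $A_i(\omega)$ and $A_i(\omega^i)$ are i.i.d.\ and centered. Hence $\sum_i\E(A_i(\omega)-A_i(\omega^i))^2=2\Var S_f$.

The sequence $(k+1)2^{-k}$, $k\ge0$, is nonincreasing with sum $4$. By the Cauchy--Schwarz inequality,
\[
2^{-T_i}B_i^2\le\sum_{k\ge0}(k+1)2^{-k}D_{e_i+k+1}^2 .
\]
As $s$ and $i$ vary, $e_i$ takes every integer value once. Thus $\sum_s\sum_i\E2^{-T_i}B_i^2\le4\Var S_f$. The same holds for $B_i(\omega^i)$.

By symmetry, $w_s(f)=\frac12\E\sum_i2^{-T_i}(\Delta_i^f)^2$. Minkowski's inequality now gives
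\[
\frac1L\sum_sw_s(f)\le\frac12\Big(\sqrt2+\frac4{\sqrt L}\Big)^2\Var S_f\le(1+\kappa)^2\Var S_f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Fix an offset, an integer $k\ge0$ and a residue class $J$ modulo $k+2$. For $i\in J$ put $v_i^f=\Delta_i^f\ind{T_i=k}$. Then $|v_i^f|\le b_k:=2b(L+k+1)$.

The intervals $G_i=[e_{i-1},e_{i+k+1})$, $i\in J$, partition $\mathbb Z$. Since $L\ge2$, the interval $G_i$ contains the window $W_i=(e_{i-1},e_i+k+1]$. The variables $(\omega_{G_i},\omega'_{I_i})$, $i\in J$, with renewal indicators $\zeta_{e_{i-1}}$, form a new $\theta$-sequence. By (\ref{window}), $v_i^f$ is $i$-local with respect to it.

For $A\subset J$, obtain $\omega^A$ from $\omega$ by taking the coordinates in $I_i$ from $\omega'$ for all $i\in A$ with $T_i=k$. The events $\{T_i=k\}$, $i\in J$, depend only on coordinates outside $\bigcup_{i\in J}I_i$. Hence $\omega^A$ has the law of $\omega$. The window of each replaced block ends with a renewal. So $h_j^f(\omega^A)=h_j^f(\omega^i)$ if $j\in W_i$ for a replaced block $I_i$, and $h_j^f(\omega^A)=h_j^f(\omega)$ for all other $j$. With $A_\pm=\{i\in J\colon\varepsilon_i=\pm1\}$, this gives
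\begin{align*}
\sum_{i\in J}\varepsilon_iv_i^f&=S_f(\omega^{A_-})-S_f(\omega^{A_+}),\\
\sum_{i\in J}(v_i^f)^2&\le2(L+k+1)\sum_j\big(h_j^f(\omega)^2+h_j^f(\omega^J)^2\big).
\end{align*}
Using contraction in the first case, we conclude that
\[
\E\max_f\sum_{i\in J}\varepsilon_i(v_i^f)_+\le2\E\bar Z,\qquad\E\max_f\sum_{i\in J}(v_i^f)^2\le4(L+k+1)V_h .
\]

Apply Lemma \ref{change} to the functions $(v_i^f)_+^2$ of the new sequence, whose $Q$-law has relative entropy $H$. Bound the resulting expectation either by Lemma \ref{variance} or by the maximum over $f$. This yields
\begin{multline*}
(1-\kappa)\E_Q\sum_{i\in J}(v_i^F)_+^2\\
\le\min\big\{(1+\kappa)\E_Qw_{k,J}(F)+112b_k\E\bar Z,\ 4(L+k+1)V_h\big\}+Kb_k^2H/\kappa,
\end{multline*}
where $w_{k,J}(f)=\sum_{i\in J}\E(v_i^f)_+^2$. Multiply by $2^{-k}$ and sum over the $k+2$ classes and over $k$, noting that $\sum_{k,J}2^{-k}w_{k,J}=w_s$. Then average over $s$; neither $F$ nor $Q$ depends on it. Lemmas \ref{entropy} and \ref{offset} give
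\[
H\le\frac{1+\kappa}{1-\kappa}\cdot\frac{\lambda^2}2\Big(\min\big\{(1+\kappa)^3\sigma^2+KLb\,\E\bar Z,\ KLV_h\big\}+\frac{KL^2b^2H}\kappa\Big).
\]
If $|\lambda|\le\kappa/(K'Lb)$ with $K'$ large, the last term contributes at most $\kappa H$ and can be moved to the left side. Since
$H/\lambda^2=\frac d{d\lambda}\big(\lambda^{-1}\log\E e^{\lambda Z_0}\big)$,
integration from $0$ to $\lambda$ (Herbst's argument) proves (\ref{mgf}) for both signs of $\lambda$.
\end{proof}

\subsection{The unbounded case}

We first record that Theorem \ref{bounded} is stable under perturbations. This will be used again in Section \ref{sec:geo}.

\begin{lemma}\label{perturb}
Let $(S_f)_{f\in\F}$ be any random variables and $Z=\sup_f|S_f|$. Suppose that
\[
\sup_f\Big|S_f-\sum_{i=1}^n\tilde f(\tilde X_i)\Big|\le W,
\]
where $|\tilde f|\le a$ and $(\tilde X_i)$ satisfies Doeblin's condition with parameter $\tau$. Let $A>0$ and $\sigma_0\ge0$ satisfy $A\ge\tau a+\|W\|_2$ and $\sup_f\sqrt{\Var S_f}\le\sigma_0+A$. For $\eta,\delta\in(0,1]$ there is $C_0=C_0(\eta,\delta)$ such that for $t\ge C_0A$,
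\[
\p\big(\pm(Z-\E Z)\ge\eta\E Z+t\big)\le\exp\Big(-\frac{t^2}{2(1+\delta)\sigma_0^2}\Big)+\exp\Big(-\frac t{C_0A}\Big)+\p\Big(W>\frac t{C_0}\Big).
\]
\end{lemma}

\begin{proof}
Put $\tilde S_f=\sum_i\tilde f(\tilde X_i)$ and $\tilde Z=\sup_f|\tilde S_f|$. Then
\[
|Z-\tilde Z|\le W,\qquad(\Var\tilde S_f)^{1/2}\le\sigma_0+2A,\qquad\E\sup_f|\tilde S_f-\E\tilde S_f|\le2\E\tilde Z .
\]
Let $y=t/(C_0A)\ge1$ and $x=\min\{y,\,t^2/(2(1+\delta)\sigma_0^2)\}$. Apply Theorem \ref{bounded} with $\delta/2$. Outside an event of probability at most $e^{-x}$,
\begin{align*}
\pm(\tilde Z-\E\tilde Z)&\le(\sigma_0+2A)\sqrt{(2+\delta)x}+C(\delta)\Big(\sqrt{Ax\E\tilde Z}+Ax\Big)\\
&\le\eta\E\tilde Z+\sigma_0\sqrt{(2+\delta)x}+C(\eta,\delta)Ay .
\end{align*}
If also $W\le t/C_0$, then, since $\E W\le t/C_0$,
\[
\pm(Z-\E Z)\le\eta\E Z+t\sqrt{\frac{2+\delta}{2+2\delta}}+\frac{C(\eta,\delta)+3}{C_0}\,t .
\]
For large $C_0$ the right side is less than $\eta\E Z+t$.
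\end{proof}

The part removed by truncation is handled by a stopping argument in the spirit of Hoffmann-J{\o}rgensen's inequality.

\begin{lemma}\label{large}
In the setting of Theorem \ref{main}, let $G=\sup_f|f|$, $a=5^{1/\alpha}U$ and $W=\sum_iG(X_i)\ind{G(X_i)>a}$. Then for $p\ge1$,
\[
\|W\|_p\le K_\alpha U\big(\tau p^{1/\alpha}+\tau_*p^{1+1/\alpha}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $U=1$. Put $M=\max_iG(X_i)$. Let $d$ be the least positive integer with $\vartheta:=(1-\beta)^d\le1/16$, and put $\ell=dm$. Then $\ell\le4\tau$ and $\ell/\log(1/\vartheta)=\tau_*$. Split $W$ into $\ell$ sums according to the residue of $i$ modulo $\ell$. It suffices to show that each such sum $W'$ satisfies
\begin{equation}\label{oneclass}
\|W'\|_p\le K_\alpha p^{1/\alpha}\big(1+p/\log(1/\vartheta)\big).
\end{equation}

Let $Y_1,Y_2,\ldots$ be the corresponding subsequence of the chain. By (\ref{iterate}) we can generate it with independent coins $\zeta_j$, where $\zeta_1=1$ and $\p(\zeta_j=0)=\vartheta$ for $j\ge2$, so that $Y_j$ is drawn independently of the past when $\zeta_j=1$. Define $r_1=1$ and
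\[
s_i=\inf\{j\ge r_i\colon G(Y_j)>a\},\qquad r_{i+1}=\inf\{j>s_i\colon\zeta_j=1\}.
\]
If $s_i<\infty$, let $M_i=\max_{s_i\le j<r_{i+1}}G(Y_j)$ and $N_i=r_{i+1}-s_i-1$. Otherwise let $M_i=N_i=0$. Then
\begin{equation}\label{episodes}
W'\le\sum_iM_i+M\sum_iN_i .
\end{equation}

Let $\mathcal G_i$ be the history up to and including the coin $\zeta_{r_i}$, but not $Y_{r_i}$. On $\{r_i=r\}$, the law of $(Y_j)_{j\ge r}$ given $\mathcal G_i$ is its law given $\zeta_r=1$, which is at most twice its unconditional law. Hence
\[
\E\big(\ind{s_i<\infty}e^{M_i^\alpha/2}\mid\mathcal G_i\big)\le2\E\ind{M>a}e^{M^\alpha/2}\le4e^{-5/2}<1/3 .
\]
If $\vartheta=0$, all $N_i$ vanish. Otherwise, since the coins after $s_i$ are independent of the past,
\[
\E\big(\ind{s_i<\infty}\vartheta^{-N_i/2}\mid\mathcal G_i\big)\le\frac13\sum_{k\ge0}\vartheta^{k/2}<\frac12 .
\]
Decompose according to the number of finite $s_i$ and condition successively. This shows that $\E\exp(\frac12\sum_iM_i^\alpha)$ and $\E\vartheta^{-\sum_iN_i/2}$ are both at most $\sum_{k\ge0}2^{-k}=2$. As $(\sum_iM_i)^\alpha\le\sum_iM_i^\alpha$, we get
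\[
\Big\|\sum_iM_i\Big\|_{\psi_\alpha}\le2^{1/\alpha},\qquad\Big\|\sum_iN_i\Big\|_{\psi_1}\le\frac2{\log(1/\vartheta)} .
\]
Now (\ref{oneclass}) follows from (\ref{episodes}) and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y$ be the minimum appearing in the statement. If $y<1$, the bound exceeds $1$, so let $y\ge1$. Take $G,a,W$ from Lemma \ref{large}. Apply Lemma \ref{perturb} with $\tilde X=X$, $\tilde f=f\ind{G\le a}$, $\sigma_0=\sigma$ and $A=K_\alpha\tau U$.

If $C=C(\alpha,\eta,\delta)$ is large enough, then $t/(C_0A)\ge y^{1/\alpha}\ge y$ and, by Lemma \ref{large}, $\|W\|_y\le2K_\alpha t/C\le t/(eC_0)$. Markov's inequality gives $\p(W>t/C_0)\le e^{-y}$. So the last two terms in Lemma \ref{perturb} add up to at most $2e^{-y}$.
\end{proof}

\subsection{Necessity of the new term}

Theorem \ref{main} differs in form from Theorem \ref{ada} by the term with exponent $\alpha/(1+\alpha)$. This term cannot be dropped for any $\beta<1$, even for a single function.

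Let $X_1$ be symmetric with $\p(|X_1|\ge u)=e^{-u^\alpha}$. At each step, let the chain move to $0$ with probability $\beta$ and stay put otherwise. Then (\ref{doeblin}) holds with $m=1$. For $f(x)=x$ we have $Z=|X_1|\min(n,T)$, where $T$ is independent of $X_1$ and $\p(T>k)=e^{-k/\tau_*}$ for integers $k\ge0$. Thus $U=2^{1/\alpha}$, and $\E Z,\sigma\le K_\alpha\tau$ for all $n$. On the other hand, for $t=\tau_*x^{1+1/\alpha}$ and $n\ge\tau_*x$,
\[
\p(Z\ge t)\ge\p(|X_1|\ge x^{1/\alpha})\,\p(T\ge\tau_*x)\ge e^{-2x}=\exp\big(-2(t/\tau_*)^{\alpha/(1+\alpha)}\big).
\]
Letting $t\to\infty$, we see that the exponent is optimal, and that the scale $\tau_*U$ is optimal up to a constant.

\section{Application to geometrically ergodic chains}\label{sec:geo}

\subsection{Assumptions and the result}

Let now $(X_i)$ be homogeneous, with kernel $P$ and stationary law $\pi$. We replace Doeblin's condition by the following two assumptions.

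\paragraph{Small set.} There are $m\ge1$, $\beta>0$, a probability measure $\nu$ and a set $\mathcal C$ with $\pi(\mathcal C)>0$, such that $P^m(x,\cdot)\ge\beta\nu$ for $x\in\mathcal C$.

\paragraph{Geometric ergodicity.} There are $R<\infty$, $\rho\in(0,1)$ and a measurable $\Phi\colon\mathcal S\to[1,\infty)$, with $\pi\Phi<\infty$ and $\E\Phi(X_1)<\infty$, such that
\begin{equation}\label{ge}
|P^kg(x)-\pi g|\le R\rho^k\Phi(x)\qquad\text{whenever }|g|\le\Phi,\ k\ge0,\ x\in\mathcal S .
\end{equation}

Both hold for an irreducible aperiodic chain which satisfies the usual geometric drift condition with a finite drift function, integrable with respect to the initial law \cite[Chapters 5, 15, 16]{MT}. There is no restriction on $m$.

\begin{theorem}\label{geo}
Under these assumptions, let $|f|\le a$ and $\pi f=0$ for all $f\in\F$. Define the asymptotic weak variance
\[
\sigma_\infty^2=\sup_{f\in\F}\Big(\pi(f^2)+2\sum_{k\ge1}\pi(fP^kf)\Big).
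\]
For $\eta,\delta\in(0,1]$, $n\ge2$ and $t>0$, both $\p(Z\ge(1+\eta)\E Z+t)$ and $\p(Z\le(1-\eta)\E Z-t)$ are at most
\[
\exp\Big(-\frac{t^2}{2(1+\delta)n\sigma_\infty^2}\Big)+3\exp\Big(-\frac t{Ca\log n}\Big).
\]
The constant $C$ depends only on $\eta,\delta,m,\beta,\pi(\mathcal C),R,\rho,\pi\Phi$ and $\E\Phi(X_1)$.
\end{theorem}

\begin{proof}
Constants $C$ below depend on the listed parameters only. Since $Z\le na$, bounded values of $n$ are handled by enlarging $C$. So we may assume that $n\ge\pi\Phi$ and $R/n\le\pi(\mathcal C)/2$. We will couple the chain with one that satisfies Doeblin's condition with $\tau\le C\log n$.

\emph{The modified chain.} Put $\ell=m+\lceil2\log n/\log(1/\rho)\rceil$ and $i_j=1+j\ell$ for $j\ge0$. The steps from $i_j$ to $i_{j+1}$ form the $j$-th \emph{period}. Fix $x_0$ with $\Phi(x_0)\le n$. Let $\iota(x)=x$ if $\Phi(x)\le n$, and $\iota(x)=x_0$ otherwise. The chain $\tilde X$ starts at $X_1$. It moves by the kernel $P(\iota(x),\cdot)$ at the times $i_j$ and by $P$ at all other times.

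By (\ref{ge}), $P^{\ell-m}(\iota(x),\mathcal C)\ge\pi(\mathcal C)-R/n$. Hence $P^\ell(\iota(x),\cdot)\ge\frac12\beta\pi(\mathcal C)\nu$ for all $x$. Any $2\ell$ consecutive steps contain a full period, so $\tilde X$ satisfies (\ref{doeblin}) with $\tau\le C\log n$.

\emph{The coupling.} Let $b_j=0$ if $X_{i_j}=\tilde X_{i_j}$ and $\Phi(X_{i_j})\le n$, and $b_j=1$ otherwise. If $b_j=0$, both chains follow the same path during the $j$-th period. If $b_j=1$, couple $X_{i_{j+1}}$ and $\tilde X_{i_{j+1}}$ maximally, and fill in each path from its conditional law given its endpoints. Put
\[
\Lambda_j=1+\Phi(X_{i_j})/n+\ind{X_{i_j}\ne\tilde X_{i_j}},
\]
and let $\mathcal G_j$ be the joint history up to time $i_j$. With $x=X_{i_j}$, (\ref{ge}) gives
\[
\E(\Lambda_{j+1}\mid\mathcal G_j)\le1+\frac{\pi\Phi+Rn^{-2}\Phi(x)}n+\frac{R(\Phi(x)+n)}{n^2}\le1+\frac{C\Lambda_j}n .
\]
Since $2^{b_j}\le\Lambda_j$, we get $2^{b_j}\E(\Lambda_{j+1}\mid\mathcal G_j)\le(1+2C/n)\Lambda_j$. By iteration, $D=b_0+\dots+b_{n-1}$ satisfies $\E2^D\le e^{2C}\E\Lambda_0$. Thus
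\[
\sup_f\Big|S_f-\sum_{i=1}^nf(\tilde X_i)\Big|\le W:=2a\ell D,\qquad\|W\|_{\psi_1}\le Ca\log n .
\]

\emph{The variance.} By (\ref{ge}), $|fP^kf|\le a^2R\rho^k\Phi$. So $|\pi(fP^kf)|\le Ca^2\rho^k$ and, by (\ref{ge}) again,
\[
|\E f(X_i)f(X_{i+k})-\pi(fP^kf)|\le Ca^2\rho^{k+i-1}.
\]
Summing over $i$ and $k$ gives $\E S_f^2\le n\sigma_\infty^2+Ca^2$.

Now apply Lemma \ref{perturb} with $\sigma_0=\sqrt n\,\sigma_\infty$ and $A=Ca\log n$. This proves the theorem for $t\ge C_0A$. For smaller $t$ the bound exceeds $1$ once the constant is large enough.
\end{proof}

\subsection{Comparison with other results}

For $m=1$, the upper tail in Theorem \ref{geo} was bounded in \cite[Theorem 7]{A}, with universal constants in place of $1+\eta$ and $2(1+\delta)$. Adamczak and Bednorz \cite{AB} obtained these two constants, still for the upper tail and $m=1$. The extension to $m>1$ was left open in both papers. Lema\'nczyk \cite{Le} achieved it for a single function, with $32$ in place of $2(1+\delta)$.

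Theorem \ref{geo} covers arbitrary countable classes, both tails and every $m$. By \cite[Section 3.3]{A}, its factor $\log n$ cannot be replaced by a smaller power of the logarithm. On the other hand, \cite{A} does not require aperiodicity, and \cite{AB,Le} give explicit constants and admit certain unbounded functions.

Spectral methods give Bernstein inequalities without logarithms for a single bounded function \cite{P,JSF}. For general classes and uniformly ergodic chains, the closest result known to us is Samson's \cite{S}. To see the gain over it, take a stationary chain with uniform marginal on $[0,1]$ and the centered indicators of intervals of length $h\le1/2$ with rational endpoints. Then $\E\sum_i\sup_ff(X_i)^2\ge n/4$, however small $h$ is, whereas $V\le nh+\E Z$. Samson also treats mixing processes which are not Markov, and we do not answer his question in that generality.

Finally, Adamczak and Kutek \cite{AK} extended Theorem \ref{ada}, up to constants, to a wide class of Orlicz norms, keeping the assumption of independence. Their extension and ours go in different directions.

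\end{document}
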